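\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\rd}{\partial}
\newcommand{\ud}{\,\mathrm d}
\newcommand{\bg}{\mathring\theta}
\newcommand{\nrm}[1]{\Vert #1\Vert}
\newcommand{\brk}[1]{\langle #1\rangle}

\title{A short proof of illposedness for generalized surface quasi-geostrophic equations with singular velocities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
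Chae, Jeong and Oh showed that the equation
\[
\rd_t\theta+\nabla^\perp\Gamma\theta\cdot\nabla\theta=0
\]
is strongly illposed in high Sobolev spaces when the symbol of $\Gamma$ tends to infinity. We give a short, self-contained proof of their linear and nonlinear theorems, with and without dissipation, in the full ranges of exponents. We test the solution against an explicit wave packet whose Fourier transform is a bump function carried by a one-dimensional flow. The packet is centered at the degenerate point of a background shear and is so concentrated there that Taylor's formula controls the error. No Hamilton--Jacobi equation, symbolic calculus or oscillatory integral estimate is needed. Nonexistence on $\T\times\R$ then follows from Baire's theorem, and holds for generic data.
\end{abstract}

\section{Introduction}

\subsection{Generalized SQG equations}

Let $\T=\R/2\pi\Z$ and $\Omega=\T\times Y$, where $Y$ is $\T$ or $\R$. We study
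\begin{equation}\label{eq:sqg}
\rd_t\theta+\nabla^\perp\Gamma\theta\cdot\nabla\theta+\kappa\Upsilon\theta=0\qquad\text{on }\Omega,
\end{equation}
where $\nabla^\perp=(-\rd_2,\rd_1)$, $\kappa\ge0$, and $\Gamma,\Upsilon$ are Fourier multipliers with positive even symbols $\gamma,\upsilon$. Solutions are real valued, satisfy the equation in distributions, and are taken weakly continuous in time.

For $\kappa=0$, the symbols $|\xi|^{-2}$ and $|\xi|^{-1}$ give the Euler and SQG equations. Local wellposedness persists for $|\xi|^\beta$ with $-1<\beta<0$ \cite{CCCGW}. Our subject is the \emph{singular} case $\gamma(\xi)\to\infty$, in which Chae, Jeong and Oh \cite{CJO} proved that it fails.

\subsection{Rough statement of the results}

Call \eqref{eq:sqg} \emph{$H^s$-$H^{s'}$ illposed} if, given $\epsilon,\delta,A>0$, one can find $\theta_0\in C_c^\infty(\Omega)$ with $\nrm{\theta_0}_{H^s}<\epsilon$ such that every solution $\theta\in L^\infty([0,\delta];H^{s'})$ with this datum, if there is one, satisfies $\sup_{t\in[0,\delta]}\nrm{\theta(t)}_{H^{s'}}>A$. The following is the main theorem of \cite{CJO}, Theorem~1.1 there, with its five cases collected into three.

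\begin{theorem}\label{thm:main}
Let $\kappa=0$ and $\Omega=\T^2$ or $\T\times\R$. Then \eqref{eq:sqg} is $H^s$-$H^{s'}$ illposed in each of these cases:
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|l|}
\hline
Symbol $\gamma$ & Exponents\\
\hline
$\brk{\xi}^\beta$, $\beta>1$ & $s'=s>3+\frac32\beta$\\
$\brk{\xi}^\beta$, $0<\beta\le1$ & $s'>3+\frac32\beta$ and $s'>(1-\beta)s+\frac12\beta^2$\\
$\log^\beta(10+|\xi|)$ or $\log^\beta(10+\log(10+|\xi|))$, $\beta>0$ & $s'=s>3$\\
\hline
\end{tabular}
\end{center}
\end{theorem}

The same proof treats dissipation. The next statement contains \cite[Theorem~1.3]{CJO}.

\begin{theorem}\label{thm:diss}
Let $\kappa>0$. Then \eqref{eq:sqg} is $H^s$-$H^{s'}$ illposed in the following cases.
\begin{enumerate}
\item $\gamma$ and $s=s'$ are as in Theorem~\ref{thm:main}, $\upsilon$ satisfies Assumption~1 below, and $\upsilon/\gamma\to0$ at infinity.
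\item $\gamma=\brk{\xi}^\beta$ and $\upsilon=\brk{\xi}^\alpha$ with $0<\beta\le1$ and $\alpha<\beta$, while $s'>3+\frac32\beta$ and $s'>(1-d)s+\frac12\beta d$, where $d=\beta-\max\{\alpha,0\}$.
\end{enumerate}
\end{theorem}

\subsection{Earlier work}

\noindent\textbf{Degenerate dispersion.} Near a critical point of a shear, the linearized equation drives frequencies rapidly to infinity. An early example of this effect is the Airy-type equation solved explicitly by Craig and Goodman \cite{CG}. Jeong and Oh \cite{JO1} turned it into a method for proving illposedness: one builds an approximate solution whose negative Sobolev norms decay, and tests the true solution against it. See also \cite{JO3,JO4}. We use their testing method.

\medskip
\noindent\textbf{Singular multipliers.} The only earlier proof of Theorem~\ref{thm:main} that we know is that of \cite{CJO}. Its approximate solution comes from a WKB construction, which occupies Sections~3--6 of that paper. We replace those sections by Proposition~\ref{prop:packet}. From \cite{CJO} we take the energy norm, the growth time $\tau_M$ and the toy model recalled in Section~\ref{sec:toy}. The estimates of our Section~\ref{sec:prelim} also have counterparts there. We prove everything we need and invoke no result of \cite{CJO}. A complementary wellposedness theory for the logarithmic multiplier is in \cite{CJNO}.

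\medskip
\noindent\textbf{Related ideas.} Simplifying the coefficients by concentrating at a degenerate point is classical in the study of hyperbolic equations; see Ivrii and Petkov \cite{IP}. Baire's theorem has been used to pass from norm growth to generic statements in \cite{Hani,ST,AS}, among other places.

\subsection{Main results}\label{sec:results}

\noindent\textbf{Assumptions on $\Gamma$ and $\Upsilon$.} The symbols are positive, even, continuous on $\R^2$ and $C^1$ away from the origin. We assume:
\begin{enumerate}
\item $|\nabla\gamma(\xi)|\lesssim\brk{\xi}^{-1}\gamma(\xi)$ and $|\nabla\upsilon(\xi)|\lesssim\brk{\xi}^{-1}\upsilon(\xi)$.
\item For some $\beta_0>0$, we have $1\lesssim\gamma(\xi')/\gamma(\xi)\lesssim(\brk{\xi'}/\brk{\xi})^{\beta_0}$ whenever $|\xi|\le|\xi'|$.
\item $\gamma(\xi)\to\infty$ as $|\xi|\to\infty$.
\end{enumerate}
By Assumption~1, each symbol takes comparable values at $\xi$ and $\xi'$ when $\brk{\xi}\simeq\brk{\xi'}$. For $\brk{\xi}^\beta$ we may take $\beta_0=\beta$. For the logarithmic symbols any $\beta_0>0$ will do.

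\medskip
\noindent\textbf{Assumptions on $\bg$.} A \emph{degenerate shear} is a solution $\bg=f(t,x_2)$ of $\rd_tf+\kappa\Upsilon f=0$, $t\ge0$, such that
\[
f'(t,0)=0\ \text{ for all }t,\qquad f''(0,0)\ne0 .
\]
Primes on $f$ denote $x_2$-derivatives. We require $f$, $\Gamma f$ and all their $x_2$-derivatives to be continuous, and bounded on bounded time intervals. With $g=\Gamma f'$, the linearized operator is
\[
L\phi=\rd_t\phi+f'\rd_1\Gamma\phi-g\,\rd_1\phi+\kappa\Upsilon\phi .
\]
Let $X$ and $X'$ be the dual spaces with norms
\[
\nrm{u}_X=\nrm{\Gamma^{1/2}u}_{L^2},\qquad\nrm{u}_{X'}=\nrm{\Gamma^{-1/2}u}_{L^2}.
\]
An \emph{energy solution} of $L\phi=0$ is a solution that is weakly continuous in $X$ and obeys $\nrm{\phi(t)}_X\le e^{C_*t}\nrm{\phi(0)}_X$, where $C_*$ is a fixed constant. The $\Gamma^{-1/2}L^2$-solutions of \cite{CJO} are of this kind.

\medskip
\noindent\textbf{Parameters.} Given an initial frequency $\lambda\in\mathbb N$ and a growth factor $M>1$, write
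\[
\gamma_m=\gamma(\lambda,m\lambda),\qquad\upsilon_m=\upsilon(\lambda,m\lambda),\qquad
\tau_M=\int_1^M\frac{\ud m}{\gamma_m},\qquad h=\min_{1\le m\le M}\frac m{\gamma_m}.
\]
Define $t_M$ by $\int_0^{t_M}|f''(t,0)|\ud t=\tau_M$. The \emph{error} and the \emph{gain} are
\begin{equation}\label{eq:EG}
\cE=\int_1^M\Big(1+\frac1{h\gamma_m}+\frac1{\lambda h^2\gamma_m}+\kappa\upsilon_m\Big)\frac{\ud m}{\gamma_m},
\qquad
\cG=\Big(\frac{\gamma_1}{\gamma_M}\Big)^{1/2}M^{s'}\lambda^{s'-s}.
\end{equation}
Unless we say otherwise, constants may depend on $\gamma,\upsilon,\kappa,f,C_*$ and the Sobolev exponents, but not on $\lambda$, $M$ or $t$.

\begin{maintheorem}[Linear illposedness]\label{thm:lin}
For each degenerate shear there are $c_0,\Lambda_0>0$ with the following property. If $\lambda\ge\Lambda_0$ and $\cE\le c_0$, there is a nonzero $\phi_0\in H^\infty(\Omega)$, with Fourier support in $\{|\xi|\simeq\lambda\}$, such that every energy solution on $[0,t_M]$ with datum $\phi_0$ satisfies
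\[
\sup_{t\in[0,t_M]}\nrm{\phi(t)}_{H^{s'}}\gtrsim\cG\,\nrm{\phi_0}_{H^s}\qquad\text{for all }s,s'\in\R .
\]
\end{maintheorem}

\begin{maintheorem}[Nonlinear illposedness]\label{thm:nonlin}
Let $s\in\R$ and $s'>3+\frac32\beta_0$. Suppose that along some sequence of pairs $(\lambda,M)$,
\begin{equation}\label{eq:seq}
\lambda\to\infty,\qquad\cE\to0,\qquad\cG\to\infty .
\end{equation}
Let $\bg$ be a degenerate shear or zero. Then for all $\epsilon,\delta,A>0$ there is $\phi_0\in C_c^\infty(\Omega)$ with $\nrm{\phi_0}_{H^s}<\epsilon$ such that no solution of \eqref{eq:sqg} with datum $\bg(0)+\phi_0$ satisfies
$\sup_{t\in[0,\delta]}\nrm{(\theta-\bg)(t)}_{H^{s'}}\le A$.
\end{maintheorem}

\begin{maintheorem}[Nonexistence]\label{thm:nonexist}
Let $\Omega=\T\times\R$ and $s>3+\frac32\beta_0$. Assume that $\kappa=0$ or that $\upsilon/\gamma\to0$ at infinity. The data $\theta_0\in H^s$ that admit a solution in $L^\infty([0,\delta];H^s)$ for some $\delta>0$ form a meager subset of $H^s$. In particular, there are arbitrarily small data with no such solution.
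\end{maintheorem}

Theorem~\ref{thm:nonexist} contains the nonexistence theorems of \cite{CJO}. In Section~\ref{sec:compare} we check that Theorems~\ref{thm:lin} and~\ref{thm:nonlin} contain the general linear and nonlinear theorems of \cite[Section~1.5]{CJO}.

\subsection{The toy model and the idea of the proof}\label{sec:toy}

This subsection is only motivation. Take $\kappa=0$ and $f''(0)=-1$, and write $y=x_2$. Replace $f'(y)$ by $-y$ and $g(y)$ by the constant $g(0)$, which a moving frame removes. For a function $e^{i\lambda x_1}w(t,y)$, the adjoint of the linearized equation becomes
\begin{equation}\label{eq:toy}
\rd_t\widehat w+\lambda\gamma(\lambda,\xi)\,\rd_\xi\widehat w=0 .
\end{equation}
This is the adjoint of the toy model in \cite[Section~1.6]{CJO}. It carries the frequency $\lambda$ to $M\lambda$ in time $\tau_M$.

In \cite{CJO} the model serves as a guide only. The wave packets built there lie many wavelengths away from $y=0$, where the discarded terms are large and must be absorbed into a phase function. Our observation is that \emph{a suitable solution of \eqref{eq:toy} is already accurate enough for the true equation}.

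Fix $M$, and let $\widehat w(0)$ be a bump function of width comparable to $\lambda$. Then $w$ is concentrated where $|y|\lesssim\lambda^{-1}$. The discarded terms have relative sizes $\lambda\gamma_1y^2\lesssim\gamma_1/\lambda$ and $\lambda|y|\lesssim1$, and they act for a time $\tau_M\simeq1/\gamma_1$. Their total effect is $O(\lambda^{-1}+\gamma_1^{-1})$, which tends to zero. When $M$ grows with $\lambda$, the same count gives $\cE$.

\subsection{Organization of the paper}

Section~\ref{sec:prelim} contains a commutator estimate and the energy estimate. Section~\ref{sec:packet} constructs the wave packet. Section~\ref{sec:proofs} proves the theorems.

\section{Preliminaries}\label{sec:prelim}

\subsection{A commutator estimate}

\begin{lemma}\label{lem:comm}
Let $a:\Omega\to\mathbb C$ be bounded together with all its derivatives. Then
\[
\nrm{[\Gamma^{1/2},a]u}_{L^2}\lesssim\nrm{\brk{\nabla}^{-1}u}_X,
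\]
and multiplication by $a$ is bounded on $X$ and on $X'$. The constants depend on $a$ only through finitely many of the norms $\nrm{\nabla^na}_{L^\infty}$.
\end{lemma}

\begin{proof}
The symbol $\mu=\gamma^{1/2}$ satisfies
\begin{equation}\label{eq:mu}
|\mu(\xi)-\mu(\eta)|\lesssim\brk{\xi-\eta}^{1+\beta_0/2}\brk{\eta}^{-1}\mu(\eta).
\end{equation}
If $|\xi-\eta|\le\frac12\brk{\eta}$, this follows from Assumption~1 by integrating along a segment. Otherwise $\brk{\xi},\brk{\eta}\lesssim\brk{\xi-\eta}$, and it follows from $1\lesssim\mu\lesssim\brk{\cdot}^{\beta_0/2}$.

For $j\in\Z^2$, let $P_j$ be the orthogonal projection onto frequencies in $j+[0,1)^2$. For every $N$ we have $\nrm{P_jaP_l}_{L^2\to L^2}\lesssim_N\brk{j-l}^{-N}$. Indeed, when $|j-l|\ge10$, a smooth truncation of $a$ to frequencies at most $\frac12|j-l|$ contributes nothing, and the rest of $a$ is $O_N(|j-l|^{-N})$ in $L^\infty$. By \eqref{eq:mu}, the operator
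\[
P_j[\Gamma^{1/2},a]P_l=(\Gamma^{1/2}-\mu(l))P_jaP_l-P_jaP_l(\Gamma^{1/2}-\mu(l))
\]
therefore has norm $\lesssim\brk{j-l}^{-3}\brk{l}^{-1}\mu(l)$. Young's inequality on $\ell^2(\Z^2)$ gives the commutator bound. Boundedness on $X$ follows from it, and boundedness on $X'$ follows by duality.
\end{proof}

\subsection{Energy structure}

\begin{lemma}\label{lem:energy}
Let $\bg$ be a degenerate shear and $s'>3+\frac32\beta_0$. Suppose that $\bg+\phi$ solves \eqref{eq:sqg}, with $\phi\in L^\infty([0,T];H^{s'})$ and $T\le1$. Then $L\phi=F:=-\nabla^\perp\Gamma\phi\cdot\nabla\phi$, and
\[
\nrm{F}_X\lesssim\nrm{\phi}_{H^{s'}}\nrm{\phi}_X,\qquad\nrm{\phi(t)}_X\le e^{Ct}\nrm{\phi(0)}_X,
\]
where the constants do not depend on $\phi$.
\end{lemma}

\begin{proof}
The equation for $\phi$ is obtained by expanding \eqref{eq:sqg}. With $p=2+\frac32\beta_0$, we have
\[
\gamma(\eta+\zeta)^{1/2}\gamma(\eta)|\eta||\zeta|\lesssim\brk{\eta}^p+\brk{\zeta}^p.
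\]
Since $s'>p+1$, the Young and Cauchy--Schwarz inequalities give
\[
\nrm{F}_X\lesssim\nrm{\brk{\cdot}^p\widehat\phi}_{L^1}\nrm{\phi}_{L^2}\lesssim\nrm{\phi}_{H^{s'}}\nrm{\phi}_X .
\]
Next, $\rd_t\phi+\kappa\Upsilon\phi=Q:=F-f'\rd_1\Gamma\phi+g\rd_1\phi$, and $Q\in L^\infty_tX$. Project onto frequencies $|\xi|\le R$, pair with $\Gamma\phi$, drop the dissipation and let $R\to\infty$. This gives
\[
\nrm{\phi(t)}_X^2\le\nrm{\phi(0)}_X^2+2\int_0^t\brk{Q,\Gamma\phi}\ud t' .
\]
The first two terms of $Q$ contribute zero, by integration by parts. As $g\rd_1$ is antisymmetric, the third contributes $\brk{[\Gamma^{1/2},g]\rd_1\phi,\Gamma^{1/2}\phi}$, which is $O(\nrm{\phi}_X^2)$ by Lemma~\ref{lem:comm}. Gr\"onwall's inequality finishes the proof.
\end{proof}

\section{Construction of degenerating wave packets}\label{sec:packet}

Fix a degenerate shear. The negative of the formal adjoint of $L$ is
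\[
L'v=\rd_tv+\Gamma(f'\rd_1v)-g\,\rd_1v-\kappa\Upsilon v .
\]

\begin{proposition}\label{prop:packet}
If $\lambda$ is large enough and $\cE$ is small enough, then $t_M\le1$ and $t_M\lesssim\cE$. Moreover, there are a time $t_*\le t_M$ and a real function $v$, belonging to $C^1([0,t_*];H^N)$ for every $N$, such that $v(0)$ has Fourier support in $\{|\xi|\simeq\lambda\}$ and
\begin{gather}
\nrm{v(0)}_{X'}=1,\qquad\nrm{v(t)}_{X'}\lesssim1,\label{eq:size}\\
\nrm{v(t_*)}_{H^{-s'}}\lesssim\gamma_M^{1/2}(M\lambda)^{-s'}\qquad(s'\in\R),\label{eq:deg}\\
\int_0^{t_*}\nrm{L'v}_{X'}\ud t\lesssim\cE .\label{eq:err}
\end{gather}
\end{proposition}

The proof fills this section. We write $y=x_2$, and $\xi$ now denotes the frequency dual to $y$.

\subsection{Specification of the construction}

Put $b(t)=f''(t,0)$. Since $b(0)\ne0$ and $\tau_M\le\cE$ is small, $t_M$ is well defined, $t_M\lesssim\cE$, and $b$ has constant sign with $|b|\simeq1$ on $[0,t_M]$. Let
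\[
k=-K\lambda\operatorname{sgn}b(0),\qquad V(\xi)=|k|\gamma(k,\xi),\qquad S(\xi)=\int_\lambda^\xi\frac{\ud\eta}{V(\eta)} .
\]
Here $K$ is a positive integer, depending only on $\gamma$, such that $V(\xi)\ge\lambda\gamma(\lambda,\xi)$. It exists by Assumption~2, and $K=1$ works for the symbols of Theorem~\ref{thm:main}. Thus $S(M\lambda)\le\tau_M$. For $m\ge1$, Assumption~1 gives
\begin{equation}\label{eq:V}
V\simeq\lambda\gamma_m,\qquad|V'|\lesssim\frac V{m\lambda}\qquad\text{on }[m\lambda,4m\lambda].
\end{equation}
In particular, there is a constant $c_1>0$ such that
\begin{equation}\label{eq:room}
S(2m\lambda)-S(m\lambda)\ge c_1\frac m{\gamma_m}\ge c_1h\qquad(1\le m\le M).
\end{equation}
Define $m=m(t)$ by $S(m(t)\lambda)=\int_0^t|b|$. It increases from $1$ and reaches $M$ at a time $t_*\le t_M$. By \eqref{eq:V},
\begin{equation}\label{eq:mdot}
\dot m\simeq\gamma_m .
\end{equation}

Fix a real $\chi\in C_c^\infty((0,1))$ equal to $1$ on $[\frac13,\frac23]$. For $t\in[0,t_*]$ and $\xi\in\R$, set
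\begin{equation}\label{eq:W}
W(t,\xi)=\chi\Big(\frac{S(\xi)-S(m(t)\lambda)}{c_1h}\Big),\qquad\text{so that}\qquad\rd_tW+|b|V\rd_\xi W=0 .
\end{equation}
Let $w(t,\cdot)$ be the function on $Y$ with Fourier transform $W(t,\cdot)$, restricted to $\Z$ if $Y=\T$. The wave packet is
\[
\tilde v=e^{i\omega}w(t,y),\qquad\omega=k\Big(x_1+\int_0^tg(t',0)\ud t'\Big),\qquad
v=\frac{\operatorname{Re}\tilde v}{\nrm{\operatorname{Re}\tilde v(0)}_{X'}} .
\]
The functions $\tilde v$ and $\overline{\tilde v}$ have horizontal frequencies $k$ and $-k$, so taking the real part multiplies each of our norms by $2^{-1/2}$. Also, $L'$ commutes with taking real parts. It is therefore enough to estimate $\tilde v$.

\subsection{Degeneration and initial estimates}

Let $\ell=h\lambda\gamma_m$, and note that $\ell\le m\lambda$. By \eqref{eq:V} and \eqref{eq:room}, the function $W(t,\cdot)$ is supported in an interval of length $\simeq\ell$ inside $[m\lambda,2m\lambda]$, and equals $1$ on an interval of length $\simeq\ell$. On its support, $S'/h\simeq\ell^{-1}$ and $|S''|/h\lesssim(\ell m\lambda)^{-1}\le\ell^{-2}$. Hence
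\begin{equation}\label{eq:Wder}
|\rd_\xi^jW|\lesssim\ell^{-j}\qquad(j=0,1,2).
\end{equation}

To compare sums with integrals when $Y=\T$, we need $\ell$ to be large. We have $\ell\gtrsim h\lambda\gamma_1$. If $M\le2$, then $h\gamma_1\simeq1$. If $M\ge2$, then $1\ge\cE\gtrsim(\lambda h^2\gamma_1^2)^{-1}$. In both cases $\ell\gtrsim\lambda^{1/2}$.

Plancherel's theorem now gives, on either domain,
\begin{equation}\label{eq:norms}
\nrm{\tilde v(t)}_{X'}\simeq\gamma_m^{-1/2}\ell^{1/2}=(h\lambda)^{1/2},\qquad
\nrm{\tilde v(t)}_{H^{-s'}}\simeq(h\lambda)^{1/2}\gamma_m^{1/2}(m\lambda)^{-s'} .
\end{equation}
This proves \eqref{eq:size} and \eqref{eq:deg}. The regularity of $v$ and the support of its Fourier transform are clear from \eqref{eq:W}.

\subsection{Error estimate}

To treat the two domains together, define
\[
\begin{array}{lll}
\rho(y)=y,&DW=\rd_\xi W&\text{if }Y=\R,\\[2pt]
\rho(y)=-i(e^{iy}-1),\quad&DW(\xi)=W(\xi)-W(\xi-1)\quad&\text{if }Y=\T .
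\end{array}
\]
In both cases $\widehat{\rho w}=iDW$. The only zero of $\rho$ is $y=0$, and $\rho'(0)=1$. Since $f'(t,0)=0$, Taylor's formula gives
\[
f'=b\rho+r\rho^2,\qquad g=g(t,0)+q\rho,
\]
where $r(t,\cdot)$ and $q(t,\cdot)$ are functions on $Y$ that are bounded with all derivatives, uniformly in $t\le1$.

Insert these expansions into $L'\tilde v$. The term containing $g(t,0)$ cancels the time derivative of $e^{i\omega}$. The term $\Gamma(b\rho\,\rd_1\tilde v)$ is $e^{i\omega}$ times the function with Fourier transform $-kb\gamma(k,\xi)DW=|b|V\,DW$. By \eqref{eq:W}, we are left with
\begin{equation}\label{eq:identity}
L'\tilde v=e^{i\omega}\mathcal F^{-1}\big[|b|V(D-\rd_\xi)W\big]+ik\,\Gamma(r\rho^2\tilde v)-ik\,q\rho\tilde v-\kappa\Upsilon\tilde v .
\end{equation}

By \eqref{eq:Wder} and the mean value theorem, $|D^jW|\lesssim\ell^{-j}$ for $j=1,2$, and $|(D-\rd_\xi)W|\lesssim\ell^{-2}$. These functions are supported in an interval of length $\simeq\ell$ inside $[m\lambda,4m\lambda]$. Comparing with \eqref{eq:norms}, we find
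\[
\nrm{\rho^2\tilde v}_X\lesssim(h\lambda)^{1/2}\gamma_m\ell^{-2},\qquad
\nrm{\rho\tilde v}_{X'}\lesssim(h\lambda)^{1/2}\ell^{-1},\qquad
\nrm{\Upsilon\tilde v}_{X'}\lesssim(h\lambda)^{1/2}\upsilon_m .
\]
Likewise, the first term of \eqref{eq:identity} has $X'$ norm $\lesssim(h\lambda)^{1/2}\lambda\gamma_m\ell^{-2}$. The factors $r$ and $q$ are bounded on $X$ and $X'$ by Lemma~\ref{lem:comm}, and $\Gamma$ is an isometry from $X$ to $X'$. After normalizing,
\[
\nrm{L'v}_{X'}\lesssim\frac{\lambda\gamma_m}{\ell^2}+\frac\lambda\ell+\kappa\upsilon_m
=\frac1{\lambda h^2\gamma_m}+\frac1{h\gamma_m}+\kappa\upsilon_m .
\]
Integrate in time and change variables to $m$ using \eqref{eq:mdot}. This gives \eqref{eq:err} and completes the proof of Proposition~\ref{prop:packet}.\hfill\qedsymbol

\section{Proof of illposedness}\label{sec:proofs}

\subsection{Linear illposedness}

We first carry out the testing argument of \cite{JO1}. Let $v$ and $t_*$ be given by Proposition~\ref{prop:packet}.

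\begin{lemma}\label{lem:test}
Let $\phi$ be weakly continuous in $X$ and solve $L\phi=F$ on $[0,t_*]$, with datum $\phi_0$. Suppose that
\[
\nrm{\phi(t)}_X\le2\nrm{\phi_0}_X,\qquad\nrm{F(t)}_X\le B\nrm{\phi_0}_X,\qquad\brk{\phi_0,v(0)}\ge\tfrac12\nrm{\phi_0}_X .
\]
If $(1+B)\cE$ is small enough, then
\[
\nrm{\phi(t_*)}_{H^{s'}}\gtrsim\gamma_M^{-1/2}(M\lambda)^{s'}\nrm{\phi_0}_X\qquad(s'\in\R).
\]
\end{lemma}

\begin{proof}
By the equation, $\phi$ is Lipschitz in time with values in $H^{-N}$ for large $N$. Hence $\brk{\phi,v}$ is Lipschitz, and
\[
\frac{\mathrm d}{\mathrm dt}\brk{\phi,v}=\brk{F,v}+\brk{\phi,L'v}.
\]
By \eqref{eq:size}, \eqref{eq:err} and $t_*\lesssim\cE$,
\[
\brk{\phi(t_*),v(t_*)}\ge\big(\tfrac12-C(1+B)\cE\big)\nrm{\phi_0}_X\ge\tfrac14\nrm{\phi_0}_X .
\]
The left side is at most $\nrm{\phi(t_*)}_{H^{s'}}\nrm{v(t_*)}_{H^{-s'}}$. Now apply \eqref{eq:deg}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lin}]
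The function $\psi=\Gamma^{-1}v(0)$ has Fourier support in $\{|\xi|\simeq\lambda\}$, and
\begin{equation}\label{eq:psi}
\nrm{\psi}_X=\brk{\psi,v(0)}=1,\qquad\nrm{\psi}_{H^s}\simeq\gamma_1^{-1/2}\lambda^s .
\end{equation}
Take $\phi_0=\psi$. For small $c_0$ we have $e^{C_*t_*}\le2$, so Lemma~\ref{lem:test} applies with $B=0$. Together with \eqref{eq:psi}, it gives $\nrm{\phi(t_*)}_{H^{s'}}\gtrsim\cG\nrm{\phi_0}_{H^s}$.
\end{proof}

\subsection{Nonlinear illposedness}

\begin{proof}[Proof of Theorem~\ref{thm:nonlin}]
First let $\bg$ be a degenerate shear. Take $(\lambda,M)$ far along the sequence \eqref{eq:seq}, so that in particular $t_*\le\delta$. Let $\psi$ be as in \eqref{eq:psi}. By density, choose a real $\tilde\psi\in C_c^\infty(\Omega)$ with $\nrm{\tilde\psi-\psi}_X\le\frac13$ and $\nrm{\tilde\psi}_{H^s}\le2\nrm{\psi}_{H^s}$. Then $\brk{\tilde\psi,v(0)}\ge\frac23$ and $\frac23\le\nrm{\tilde\psi}_X\le\frac43$. The function $\phi_0=\frac\epsilon2\tilde\psi/\nrm{\tilde\psi}_{H^s}$ therefore satisfies
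\[
\nrm{\phi_0}_{H^s}<\epsilon,\qquad\brk{\phi_0,v(0)}\ge\tfrac12\nrm{\phi_0}_X,\qquad\nrm{\phi_0}_X\gtrsim\epsilon\gamma_1^{1/2}\lambda^{-s}.
\]
Suppose that $\bg+\phi$ is a solution with $\phi(0)=\phi_0$ and $\nrm{\phi(t)}_{H^{s'}}\le A$ on $[0,\delta]$. Since $t_*\lesssim\cE\to0$, Lemma~\ref{lem:energy} supplies the hypotheses of Lemma~\ref{lem:test} with $B=CA$. We obtain
\[
A\ge\nrm{\phi(t_*)}_{H^{s'}}\gtrsim\epsilon\,\cG,
\]
which is false far enough along the sequence.

Now let $\bg=0$. Pick an even $f_0\in C_c^\infty(Y)$ with $f_0''(0)\ne0$ and $\nrm{f_0}_{H^s(\Omega)}<\epsilon/2$. The function $f(t)=e^{-\kappa t\Upsilon}f_0$ is even and is continuous in time with values in every $H^N$, so it is a degenerate shear. Also $\nrm{f(t)}_{H^{s'}}\le\nrm{f_0}_{H^{s'}}$. Apply the first case to $f$, with $\epsilon/2$ in place of $\epsilon$ and $A+\nrm{f_0}_{H^{s'}}$ in place of $A$. If $\phi_0$ is the resulting perturbation, then $f_0+\phi_0$ is the required datum.
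\end{proof}

\subsection{The model multipliers}\label{sec:models}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:diss}]
In every case $s'>3+\frac32\beta_0$, provided we take $\beta_0$ small for the logarithmic symbols. By Theorem~\ref{thm:nonlin} with $\bg=0$, it remains to verify \eqref{eq:seq}.

\medskip
\noindent\textbf{Case 1: $s=s'$.} Here $\gamma$ may be any symbol satisfying Assumptions~1--3, with $\kappa=0$ or $\upsilon/\gamma\to0$. Fix $M$. Up to constants depending on $M$, we have $\gamma_m\simeq\gamma_1$, $\upsilon_m\simeq\upsilon_1$ and $h\simeq1/\gamma_1$. Thus
\[
\cE\lesssim_M\frac1{\gamma_1}+\frac1\lambda+\kappa\frac{\upsilon_1}{\gamma_1}\longrightarrow0\qquad\text{as }\lambda\to\infty .
\]
By Assumption~2, $\cG\gtrsim M^{s-\beta_0/2}$ uniformly in $\lambda$. So \eqref{eq:seq} holds if $M\to\infty$ and $\lambda\to\infty$ sufficiently fast.

\medskip
\noindent\textbf{Case 2: $\gamma=\brk{\xi}^\beta$ with $0<\beta\le1$.} Let $d=\beta$ if $\kappa=0$, and let $d$ be as in Theorem~\ref{thm:diss} otherwise. In both cases $0<d\le1$, and the hypothesis is $s'>(1-d)s+\frac12\beta d$. We have $\gamma_m\simeq(m\lambda)^\beta$ and $h\simeq\lambda^{-\beta}$, so the first three terms in the bracket in \eqref{eq:EG} are $O(1)$. For $M=\lambda^\nu$ with $\nu>0$, this gives
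\[
\cE\lesssim\int_1^M(m\lambda)^{-d}\ud m\le\lambda^{\nu(1-d)-d}\log M,\qquad
\cG\simeq\lambda^{\nu(s'-\beta/2)+s'-s}.
\]
We need $\nu(1-d)<d$ and $\nu(s'-\frac\beta2)>s-s'$. If $d=1$, any large $\nu$ works. If $d<1$, the second inequality at $\nu=d/(1-d)$ is exactly the hypothesis, so a slightly smaller $\nu$ works.
\end{proof}

\subsection{Nonexistence}

\begin{proof}[Proof of Theorem~\ref{thm:nonexist}]
Let $Z_n$ be the set of data in $H^s$ that admit a solution on $[0,1/n]$ with $\sup_t\nrm{\theta(t)}_{H^s}\le n$. The set in the theorem is $\bigcup_nZ_n$. We show that each $Z_n$ is closed and has empty interior.

\medskip
\noindent\textit{1. $Z_n$ is closed under weak limits of sequences.} Let $\theta_0^j\in Z_n$ converge weakly to $\theta_0$, and let $\theta^j$ be corresponding solutions. By the equation, $\rd_t\theta^j$ is bounded in $L^\infty_tL^2$. By the Arzel\`a--Ascoli theorem, along a subsequence $\theta^j(t)\rightharpoonup\theta(t)$ in $H^s$ for every $t$. Thus $\theta(0)=\theta_0$ and $\nrm{\theta(t)}_{H^s}\le n$. At each time, $\nabla^\perp\Gamma\theta^j$ and $\kappa\Upsilon\theta^j$ converge weakly in $L^2$, while $\nabla\theta^j$ converges in $L^2_{\rm loc}$ by Rellich's theorem. Dominated convergence in $t$ shows that $\theta$ solves \eqref{eq:sqg}. Hence $\theta_0\in Z_n$.

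\medskip
\noindent\textit{2. $Z_n$ contains no ball.} Suppose that it contains the ball of radius $\epsilon$ about $\theta_*$, and let $\nrm{\theta_0}_{H^s}<\epsilon$. Then $\theta_*(x_1,x_2)+\theta_0(x_1,x_2-j)$ belongs to $Z_n$ for every $j$. By translation invariance, so does $\theta_*(x_1,x_2+j)+\theta_0(x_1,x_2)$. The latter converges weakly to $\theta_0$ as $j\to\infty$, so $\theta_0\in Z_n$ by Step~1. Thus $Z_n$ contains the ball of radius $\epsilon$ about zero. This contradicts Theorem~\ref{thm:nonlin} with $\bg=0$, $s'=s$, $\delta=1/n$ and $A=n$, which applies by Case~1 above.

\medskip
The last assertion of the theorem follows from Baire's theorem.
\end{proof}

\subsection{Comparison with the growth conditions of \cite{CJO}}\label{sec:compare}

Nothing above depends on this subsection. Its purpose is to show that the hypotheses of the general theorems in \cite[Section~1.5]{CJO} imply ours.

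The symbols considered there satisfy our Assumptions~1 and~3. The doubling inequality that defines $\beta_0$ there gives the upper bound in Assumption~2. They also have $r\mapsto\gamma(\Xi_0,r)$ increasing on $[\Xi_0,\infty)$ for some $\Xi_0$, which gives the lower bound because $\gamma(\xi)\simeq\gamma(\Xi_0,\Xi_0+|\xi|)$.

Their shears are steady with a quadratic critical point, or even in $x_2$ with $f''(0,0)\neq0$ when $\kappa>0$. We read ``smooth and bounded'' as including the derivatives, as their symbol classes require. After a translation, these are degenerate shears.

Their \emph{growth conditions}, for fixed $\delta_0>0$ and $\sigma_0\ge0$, include
\begin{equation}\label{eq:CJO}
\sup_{1\le m\le M}\frac{\gamma_m\tau_m}m\le\min\{\gamma_1^{1-\delta_0},\lambda^{\sigma_0}\},\qquad
\tau_M\le\frac{\lambda^{1-\delta_0-3\sigma_0}}{\gamma_1},\qquad M\le\lambda^{1/\delta_0}.
\end{equation}
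When $\kappa>0$, they also require $\int_1^M\upsilon_m\gamma_m^{-1}\ud m=o(1)$ as $\lambda\to\infty$.

\begin{lemma}\label{lem:compare}
The first two conditions in \eqref{eq:CJO} imply
\[
\cE\lesssim\tau_M+\gamma_1^{-\delta_0}+\lambda^{-\delta_0}+\kappa\int_1^M\frac{\upsilon_m}{\gamma_m}\ud m .
\]
\end{lemma}

\begin{proof}
Let $J=\int_1^M\gamma_m^{-2}\ud m$, and choose $n\in[1,M]$ with $h=n/\gamma_n$. We must bound $J/h$ and $J/(\lambda h^2)$. Split $J$ at $n$ and use the lower bound in Assumption~2 to get
\[
\frac Jh\lesssim\frac{\gamma_n}n\Big(\frac{\tau_n}{\gamma_1}+\frac{\tau_M}{\gamma_n}\Big)\le\gamma_1^{-\delta_0}+\tau_M .
\]
If $n\le2$, then $1/h\lesssim\gamma_1$. If $n\ge2$, then $\tau_n\gtrsim1/\gamma_1$, so $1/h\le\lambda^{\sigma_0}/\tau_n\lesssim\lambda^{\sigma_0}\gamma_1$. Since $J\lesssim\tau_M/\gamma_1$, in both cases
\[
\frac J{\lambda h^2}\lesssim\lambda^{2\sigma_0-1}\gamma_1\tau_M\le\lambda^{-\delta_0}.\qedhere
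\]
\end{proof}

The two linear theorems of \cite{CJO} assume in addition that $\lambda$ is large and $\tau_M$ is small, so Theorem~\ref{thm:lin} applies. It gives their lower bound, with the same factor $\cG$, on $[0,t_M]$; their time interval is $[0,\frac{100}{99}t_M]$. Their bound $\nrm{\phi_0}_{H^{s'}}\lesssim\lambda^{s'-s}\nrm{\phi_0}_{H^s}$ on the datum follows from its Fourier support.

Their nonlinear theorem assumes $s'>3+\frac32\beta_0$ and a sequence obeying the growth conditions with $\tau_M\to0$ and $\cG\to\infty$. As $M\le\lambda^{1/\delta_0}$, this forces $\lambda\to\infty$. Lemma~\ref{lem:compare} then gives $\cE\to0$, so Theorem~\ref{thm:nonlin} applies.

\begin{remark}
The condition that $\cE$ be small can be less restrictive than \eqref{eq:CJO}. For $\kappa=0$ and $\gamma=\brk{\xi}^\beta$ with $\beta>1$, we have $h\simeq M^{1-\beta}\lambda^{-\beta}$ and $\cE\lesssim M^{\beta-1}\lambda^{-\beta}+M^{2\beta-2}\lambda^{-1}$. So $M=\lambda^\nu$ is allowed for $\nu<\frac1{2(\beta-1)}$, whereas \cite{CJO} obtains $\nu<\frac1{3(\beta-1)}$.
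\end{remark}

\begin{thebibliography}{99}

\bibitem{AS} T.~Alazard and A.~R.~Said, \emph{Generic small-scale creation in the two-dimensional Euler equation}, arXiv:2603.13079.

\bibitem{CCCGW} D.~Chae, P.~Constantin, D.~C\'ordoba, F.~Gancedo and J.~Wu, \emph{Generalized surface quasi-geostrophic equations with singular velocities}, Comm. Pure Appl. Math. \textbf{65} (2012), 1037--1066.

\bibitem{CJNO} D.~Chae, I.-J.~Jeong, J.~Na and S.-J.~Oh, \emph{Well-posedness for Ohkitani model and long-time existence for surface quasi-geostrophic equations}, arXiv:2308.02107.

\bibitem{CJO} D.~Chae, I.-J.~Jeong and S.-J.~Oh, \emph{Illposedness via degenerate dispersion for generalized surface quasi-geostrophic equations with singular velocities}, arXiv:2308.02120.

\bibitem{CG} W.~Craig and J.~Goodman, \emph{Linear dispersive equations of Airy type}, J. Differential Equations \textbf{87} (1990), 38--61.

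\bibitem{Hani} Z.~Hani, \emph{Long-time instability and unbounded Sobolev orbits for some periodic nonlinear Schr\"odinger equations}, Arch. Ration. Mech. Anal. \textbf{211} (2014), 929--964.

\bibitem{IP} V.~Ya.~Ivrii and V.~M.~Petkov, \emph{Necessary conditions for the Cauchy problem for non-strictly hyperbolic equations to be well-posed}, Russian Math. Surveys \textbf{29} (1974), no.~5, 1--70.

\bibitem{JO1} I.-J.~Jeong and S.-J.~Oh, \emph{On the Cauchy problem for the Hall and electron magnetohydrodynamic equations without resistivity I: illposedness near degenerate stationary solutions}, Ann. PDE \textbf{8} (2022); arXiv:1902.02025.

\bibitem{JO3} I.-J.~Jeong and S.-J.~Oh, \emph{Ill-posedness for dispersive equations: degenerate dispersion and the Takeuchi--Mizohata condition}, Anal. PDE \textbf{19} (2026), 721--782.

\bibitem{JO4} I.-J.~Jeong and S.-J.~Oh, \emph{On illposedness of the Hall and electron magnetohydrodynamic equations without resistivity on the whole space}, arXiv:2404.13790.

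\bibitem{ST} C.~Sun and N.~Tzvetkov, \emph{Concerning the pathological set in the context of probabilistic well-posedness}, C. R. Math. Acad. Sci. Paris \textbf{358} (2020), 989--999.

\end{thebibliography}

\end{document}
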